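\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\biric}{\mathrm{BiRic}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}

\title{A short proof of Vieira's vanishing theorems for $L^{2}$ harmonic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vieira's vanishing theorems for $L^{2}$ harmonic
forms under a weighted Poincar\'e inequality, with the original constants
and no condition on the sign or growth of the weight. They all follow from
one estimate for compactly supported forms. The proof uses neither the
closedness of $L^{2}$ harmonic forms nor a differential inequality for
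their norm.
\end{abstract}

\section{Introduction}

Harmonic forms link the curvature of a manifold to its topology. On a
compact manifold they represent the de Rham cohomology. On a complete
non-compact manifold the square integrable ones carry information about
the ends: by the work of Li and Tam \cite{LT1992}, two non-parabolic ends
produce a non-zero $L^{2}$ harmonic one-form. One therefore looks for
curvature conditions which rule out such forms.

All manifolds below are connected, without boundary and of dimension
$n\geq2$. Given a continuous function $q$, we say that $M$ satisfies a
weighted Poincar\'e inequality with weight $q$ when
\begin{equation}
\int_{M}q\phi^{2}\leq\int_{M}|\nabla\phi|^{2}
\qquad\text{for every }\phi\in C_{c}^{\infty}(M).\label{eq:wpi}
\end{equation}
The largest constant weight is $\lambda_{1}(M)$, the bottom of the spectrum
of the Laplacian. Li and Wang treated this weight, and Lam treated positive
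weights of subquadratic growth.

\begin{thm*}[Li-Wang \cite{LW2001}]
Let $M^{n}$ be complete, with $\lambda_{1}(M)>0$ and
$\ric\geq-a\lambda_{1}(M)$, where $0<a<\frac{n}{n-1}$. Then every $L^{2}$
harmonic one-form on $M$ is zero.
\end{thm*}

\begin{thm*}[Lam \cite{L2010}]
Let $M^{n}$ be complete and satisfy (\ref{eq:wpi}) with a positive weight
$q=O(\dist(\cdot,x_{0})^{2-\delta})$, where $0<\delta<2$. If $\ric\geq-aq$
with $0<a<\frac{n}{n-1}$, then every $L^{2}$ harmonic one-form on $M$ is zero.
\end{thm*}

The weights which come from stable hypersurfaces need not meet Lam's
conditions. Vieira removed both conditions in the main theorem of
\cite{V2016}.

\begin{thm}[Vieira]\label{main}
Let $M^{n}$ be a complete non-compact Riemannian manifold satisfying
(\ref{eq:wpi}). If
\[
\ric\geq-aq
\]
with $0<a<\frac{n}{n-1}$, then every $L^{2}$ harmonic one-form on $M$ is zero.
\end{thm}

He also allowed a constant to be subtracted from the curvature bound.

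\begin{thm}[Vieira]\label{main lambda}
Let $M^{n}$ be a complete Riemannian manifold satisfying (\ref{eq:wpi}). If
\[
\ric\geq-aq-b\qquad\text{and}\qquad
\lambda_{1}(M)>\frac{b}{\frac{n}{n-1}-a}
\]
with $0<a<\frac{n}{n-1}$ and $b>0$, then every $L^{2}$ harmonic one-form
on $M$ is zero.
\end{thm}

We give a simpler proof of these theorems and of their versions for
$k$-forms (Theorems \ref{vanish} and \ref{lambda}).

The proof in \cite{V2016} starts from two quoted results: an $L^{2}$ harmonic
form $\omega$ is closed and co-closed, and such a form satisfies the refined
Kato inequality \cite{CGH2000}. These give a differential inequality for
$|\omega|$, which has to be read weakly at the zeros of $\omega$. The
inequality is then integrated against a cutoff function, and the mixed terms
are absorbed with Young's inequality. This takes one lemma for
Theorem \ref{main} and two more for Theorem \ref{main lambda}. The related
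results in \cite{B1990,PRS2005} and the later extensions \cite{DT2017,M2024}
also go through a differential inequality for the norm.

Here we cut off the form first and apply the Bochner formula to $\phi\omega$.
Three relations then suffice, namely (\ref{eq:kato}), (\ref{eq:integral}) and
(\ref{eq:cutoff}) below, and each is proved in a few lines. The two quoted
results and the differential inequality are no longer needed. The gradient of
$|\phi\omega|$ is never expanded, so there are no mixed terms to absorb. The
norm is differentiated only once, so its zeros cause no difficulty. Beyond
calculus on manifolds we use only the Bochner-Weitzenb\"ock formula and, in
the last step of Theorem \ref{main}, the Bishop-Gromov inequality.

The contribution of this paper is this shorter route, and its ingredients
have precedents. Inequality (\ref{eq:kato}) is an extended Kato inequality,
proved for Dirac bundles by Chen, Jost and Sun \cite{CJS2014} and for
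$k$-forms by Cibotaru and Vieira \cite[Theorem 1.2]{CV2024}. We obtain it in
all degrees from one application of the Cauchy-Schwarz inequality. The idea of
applying such inequalities to approximate solutions comes from spin geometry;
see Davaux \cite{D2003}, Gro\ss e \cite{G2008} and Wang and Zhu \cite{WZ2024}.
Identity (\ref{eq:cutoff}) is the standard localization formula, which also
underlies the usual proof that $L^{2}$ harmonic forms are closed. Once
$|\omega|$ is known to be constant we conclude as in \cite{V2016}.

\section{Vanishing of $L^{2}$ harmonic forms}

Let $D=d+d^{*}$, so that the Hodge Laplacian is $\Delta=-D^{2}$. A smooth form
$\omega$ is harmonic if $\Delta\omega=0$. For a covector $\xi$ write
$\xi\cdot\alpha=\xi\wedge\alpha-\iota_{\xi^{\sharp}}\alpha$. In an orthonormal
frame $e_{1},\dots,e_{n}$ with dual coframe $e^{1},\dots,e^{n}$ we have
\[
D\alpha=\sum_{i=1}^{n}e^{i}\cdot\nabla_{e_{i}}\alpha,
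\qquad|\xi\cdot\alpha|=|\xi||\alpha|.
\]
The second identity holds because multiplication by $e^{1}$ permutes, up to
sign, the orthonormal basis $e^{J}=e^{j_{1}}\wedge\dots\wedge e^{j_{l}}$,
$j_{1}<\dots<j_{l}$, of the exterior algebra. The Bochner-Weitzenb\"ock formula
\cite[Lemma 3.4]{LBOOK} reads
\begin{equation}
\frac{1}{2}\Delta|\alpha|^{2}=|\nabla\alpha|^{2}
+\langle\Delta\alpha,\alpha\rangle
+\langle\mathcal{R}\alpha,\alpha\rangle,\label{eq:bochner}
\end{equation}
where the curvature term $\mathcal{R}$ equals $\ric$ on one-forms. By
approximation, (\ref{eq:wpi}) holds for compactly supported Lipschitz
functions, such as the norm of a compactly supported smooth form.

Fix a degree $1\leq k\leq n-1$ and, for $\epsilon>0$, put
\[
m=\max\{k,n-k\},\qquad C_{n,k}=1+\frac{1}{m},\qquad
c_{\epsilon}=1+\frac{1}{m+\epsilon}.
\]
Thus $C_{n,1}=\frac{n}{n-1}$, and $c_{\epsilon}\to C_{n,k}$ as $\epsilon\to0$.
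All the vanishing theorems come from the next estimate.

\begin{lem}\label{estimate}
Let $M^{n}$ satisfy (\ref{eq:wpi}), and let $\mathcal{R}\geq-aq-b$ on
$k$-forms, where $a,b\geq0$. Then for every compactly supported smooth
$k$-form $\alpha$ and every $\epsilon>0$,
\[
(c_{\epsilon}-a)\int_{M}\bigl|\nabla|\alpha|\bigr|^{2}
\leq\Bigl(1+\frac{1}{\epsilon}\Bigr)\int_{M}|D\alpha|^{2}
+b\int_{M}|\alpha|^{2}.
\]
\end{lem}

\begin{proof}
The Lipschitz function $|\alpha|$ is differentiable at almost every point. At
such a point choose the frame so that $\nabla|\alpha|$ is a multiple of
$e_{1}$, and put $v_{i}=e^{i}\cdot\nabla_{e_{i}}\alpha$. Then
\[
\bigl|\nabla|\alpha|\bigr|\leq|\nabla_{e_{1}}\alpha|=|v_{1}|,\qquad
|\nabla\alpha|^{2}=\sum_{i}|v_{i}|^{2},\qquad
v_{1}=D\alpha-v_{2}-\dots-v_{n}.
\]
The Cauchy-Schwarz inequality, applied to the last sum, gives
\[
|v_{1}|^{2}\leq(\epsilon+m)
\Bigl(\frac{1}{\epsilon}|D\alpha|^{2}+|v_{2}|^{2}+\dots+|v_{n}|^{2}\Bigr).
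\]
For one-forms this is immediate, since $m=n-1$. For other degrees apply it to
the coefficient of each $e^{J}$ occurring in $v_{1}$ and sum over $J$. Indeed
$e^{J}$ can occur in $v_{i}$ only if $|J|=k+1$ and $i\in J$, or $|J|=k-1$ and
$i\notin J$. This allows at most $m+1$ values of $i$, hence at most $m$
besides $i=1$.

Dividing by $m+\epsilon$ and adding $|v_{1}|^{2}$ we get
\begin{equation}
c_{\epsilon}\bigl|\nabla|\alpha|\bigr|^{2}
\leq|\nabla\alpha|^{2}+\frac{1}{\epsilon}|D\alpha|^{2}.\label{eq:kato}
\end{equation}
Next integrate (\ref{eq:bochner}), and use the curvature bound and
(\ref{eq:wpi}) with $\phi=|\alpha|$:
\begin{equation}
\begin{split}
\int_{M}|\nabla\alpha|^{2}
&=\int_{M}|D\alpha|^{2}-\int_{M}\langle\mathcal{R}\alpha,\alpha\rangle\\
&\leq\int_{M}|D\alpha|^{2}+a\int_{M}\bigl|\nabla|\alpha|\bigr|^{2}
+b\int_{M}|\alpha|^{2}.
\end{split}\label{eq:integral}
\end{equation}
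The lemma is the sum of (\ref{eq:integral}) and the integral of
(\ref{eq:kato}).
\end{proof}

\begin{lem}\label{cutoff}
If $\omega$ is harmonic and $\phi\in C_{c}^{\infty}(M)$, then
\begin{equation}
\int_{M}|D(\phi\omega)|^{2}=\int_{M}|\nabla\phi|^{2}|\omega|^{2}.
\label{eq:cutoff}
\end{equation}
\end{lem}

\begin{proof}
The rule $D(\phi\omega)=\phi D\omega+d\phi\cdot\omega$, used for $\phi$ and
for $\phi^{2}$, gives
\[
|D(\phi\omega)|^{2}=|\nabla\phi|^{2}|\omega|^{2}
+\langle D\omega,D(\phi^{2}\omega)\rangle.
\]
The integral of the last term is
$\int_{M}\langle D^{2}\omega,\phi^{2}\omega\rangle=0$.
\end{proof}

On a complete manifold fix a point $x_{0}$ and write $B_{R}=B_{R}(x_{0})$. For
each $R>0$ choose $\phi_{R}\in C_{c}^{\infty}(M)$ with $\phi_{R}=1$ on $B_{R}$
and $|\nabla\phi_{R}|\leq1/R$. We first treat the case $b=0$.

\begin{thm}[Vieira]\label{vanish}
Let $M^{n}$ be complete and satisfy (\ref{eq:wpi}), and let
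$\mathcal{R}\geq-aq$ on $k$-forms, where $0<a<C_{n,k}$. If $M$ carries a
non-zero $L^{2}$ harmonic $k$-form $\omega$, then $\vol(M)<\infty$ and
$q\equiv0$.
\end{thm}

\begin{proof}
Choose $\epsilon$ with $c_{\epsilon}>a$. The two lemmas, with
$\alpha=\phi_{R}\omega$, give
\[
(c_{\epsilon}-a)\int_{B_{R}}\bigl|\nabla|\omega|\bigr|^{2}
\leq\frac{1+1/\epsilon}{R^{2}}\int_{M}|\omega|^{2}.
\]
Letting $R\to\infty$ we find that $|\omega|$ is constant, say $|\omega|=1$. So
$\vol(M)<\infty$, and (\ref{eq:bochner}) gives
$0\geq\langle\mathcal{R}\omega,\omega\rangle\geq-aq$, that is, $q\geq0$. By
(\ref{eq:wpi}) with $\phi=\phi_{R}$ we then have
$\int_{B_{R}}q\leq\vol(M)/R^{2}\to0$, and so $q\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If there were a non-zero $L^{2}$ harmonic one-form, Theorem \ref{vanish} would
give $\vol(M)<\infty$ and $\ric\geq0$. Calabi and Yau showed that this is
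impossible for a complete non-compact manifold (see \cite{Y1976}), and we
recall the comparison argument of \cite{CGT1982}. If $\dist(x,x_{0})=r>1$,
then $B_{1}\subset B_{r+1}(x)\setminus B_{r-1}(x)$. By the Bishop-Gromov
inequality $s^{-n}\vol(B_{s}(x))$ is non-increasing in $s$, so
\[
\vol(B_{1})\leq\left(\Bigl(\frac{r+1}{r-1}\Bigr)^{n}-1\right)\vol(M).
\]
This fails for large $r$.
\end{proof}

The same two lemmas settle the case $b>0$.

\begin{thm}[Vieira]\label{lambda}
Let $M^{n}$ be complete and satisfy (\ref{eq:wpi}), and let
$\mathcal{R}\geq-aq-b$ on $k$-forms, where $0<a<C_{n,k}$ and $b>0$. If
\[
\lambda_{1}(M)>\frac{b}{C_{n,k}-a},
\]
then every $L^{2}$ harmonic $k$-form $\omega$ on $M$ is zero.
\end{thm}

\begin{proof}
Choose $\epsilon$ so small that
$\mu=\frac{\epsilon}{1+\epsilon}\bigl((c_{\epsilon}-a)\lambda_{1}(M)-b\bigr)$
is positive. Lemma \ref{estimate} and the definition of $\lambda_{1}(M)$ give
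\begin{equation}
\mu\int_{M}|\alpha|^{2}\leq\int_{M}|D\alpha|^{2}\label{eq:gap}
\end{equation}
for every compactly supported smooth $k$-form $\alpha$. For
$\alpha=\phi_{R}\omega$, Lemma \ref{cutoff} yields
$\mu\int_{B_{R}}|\omega|^{2}\leq R^{-2}\int_{M}|\omega|^{2}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main lambda}]
This is the case $k=1$ of Theorem \ref{lambda}.
\end{proof}

\begin{rem}\label{gap}
Inequality (\ref{eq:gap}) says more than Theorem \ref{lambda}: the whole
$L^{2}$ spectrum of $-\Delta$ on $k$-forms lies in $[\mu,\infty)$.
\end{rem}

\begin{rem}
The infinite volume theorem of Calabi and Yau is itself a consequence of
Theorem \ref{main}, so some step of that strength is unavoidable. If $N$ were
complete and non-compact with $\ric\geq0$ and finite volume, then $d\theta$
would be an $L^{2}$ harmonic one-form on $N\times S^{1}$, contradicting the
case $q=0$.
\end{rem}

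\section{Applications to stable hypersurfaces}

We close by recovering the vanishing theorems for hypersurfaces in
\cite{V2016}, to which Remark \ref{gap} adds a spectral gap. Let $M^{n}$ be a
hypersurface of $\overline{M}^{n+1}$ with unit normal $\nu$ and shape operator
$A$. Stability of $M$ means that (\ref{eq:wpi}) holds with
\[
q=|A|^{2}+\overline{\ric}(\nu,\nu).
\]
With $\overline{K}$ the sectional curvature of $\overline{M}$ and $X,Y$
orthonormal, put
\[
\overline{\biric^{a}}(X,Y)=\overline{\ric}(X,X)+a\overline{\ric}(Y,Y)
-\overline{K}(X,Y).
\]

\begin{thm}
Let $M^{n}$ be a complete non-compact stable hypersurface of a manifold with
$\overline{\biric^{a}}\geq-b$, where $b\geq0$ and $a<\frac{n}{n-1}$. Suppose
that $a\geq\frac{\sqrt{n-1}}{2}$ (which requires $n\leq6$), or that $M$ is
minimal and $a\geq\frac{n-1}{n}$.
\begin{enumerate}
\item If $b=0$, then every $L^{2}$ harmonic one-form on $M$ is zero.
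\item If $0<b<\bigl(\frac{n}{n-1}-a\bigr)\lambda_{1}(M)$, then the same holds,
and the spectrum of $-\Delta$ on one-forms has a positive lower bound.
\end{enumerate}
\end{thm}

\begin{proof}
We bound the Ricci curvature as in \cite{LW2004,V2016}. Let $H$ be the trace
of $A$. For a unit tangent vector $X$ the Gauss equation gives
\[
\ric(X,X)+aq=\overline{\biric^{a}}(X,\nu)+a|A|^{2}
+\langle(HA-A^{2})X,X\rangle.
\]
Each eigenvalue of $HA-A^{2}$ has the form $\kappa s$, where $\kappa$ is a
principal curvature and $s$ is the sum of the others. We have
\[
|A|^{2}\geq\kappa^{2}+\frac{s^{2}}{n-1}\geq\frac{2}{\sqrt{n-1}}|\kappa s|.
\]
In the minimal case $s=-\kappa$, and the middle term equals
$\frac{n}{n-1}|\kappa s|$. Under either hypothesis $a|A|^{2}\geq|\kappa s|$,
so $\ric\geq-aq-b$. Now apply Theorem \ref{main} for (1), and
Theorem \ref{main lambda} with Remark \ref{gap} for (2).
\end{proof}

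\end{document}
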